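# Compact generation, finiteness properties and open subgroups of universal groups for right-angled buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bossaert and De Medts characterising compact generation of universal groups for right-angled buildings. We remove its topological hypotheses and extend it to all the finiteness properties $\mathsf F_n$ and $\mathsf{FP}_n$. We also strengthen their primitivity theorem: for primitive non-regular local groups of any degree, we prove a structure theorem for open subgroups. It implies that the universal group determines the building and the local groups.

## 1. Introduction

Let $I$ be a finite set and let $m_{ij}=m_{ji}\in\{2,\infty\}$ for distinct $i,j\in I$. The *diagram* is the graph on $I$ whose edges are the pairs with $m_{ij}=\infty$. For each $i$, let $F_i\le \mathrm{Sym}(X_i)$ be a permutation group with $|X_i|\ge2$. Let $\Delta$ be the right-angled building whose $i$-panels have size $|X_i|$.

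The *universal group* $U$ consists of the type-preserving automorphisms of $\Delta$ whose local action at every $i$-panel lies in $F_i$. It was defined in [DSS] and [BD], following work of Burger–Mozes and Smith on trees. All permutation groups carry the permutation topology, and "tdlc" means totally disconnected and locally compact.

### Previous results

**Compact generation.** Suppose that $U$ is closed and locally compact and that the diagram has no isolated node. Bossaert and De Medts proved that $U$ is compactly generated if every $F_i$ is compactly generated with finitely many orbits, and that the orbit condition is necessary [BD, Theorems 4.7, 4.8]. They conjectured that compact generation of the $F_i$ is necessary too [BD, Conjecture 4.10]. They proved this for trees, and when the subgroup of each $F_i$ generated by point stabilisers is compactly generated. We know of no later proof of the general case.

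For trees with one transitive local group, Bonn and Giersbach proved the analogous equivalence for $\mathsf F_n$ and for $\mathsf{FP}_n$ over $\mathbb Z$ [BG, Corollary 1.4].

**Open subgroups.** Bossaert and De Medts determined when $U$ is primitive on the residues of a given type [BD, Theorem 6.6]. For the *full* automorphism group of a thick, irreducible, *locally finite* $\Delta$ of rank at least two, De Medts and Silva showed that every proper open subgroup has finite index in the stabiliser of a proper residue [DS]. For locally finite trees, the link between open subgroups and local primitivity is due to Caprace and De Medts [CD1]. Normal subgroups of $U$ are treated in [CD2]. In general $U$ does not determine $\Delta$ [Be, BD2].

### New results

We use the properties $\mathsf F_n$ and $\mathsf{FP}_n$ of tdlc groups from [CC], the latter over any fixed non-zero commutative ring. Type $\mathsf F_1$ is compact generation and type $\mathsf F_2$ is compact presentability.

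**Theorem A.** *Suppose that the diagram has no isolated node.*

1. *$U$ is compactly generated if and only if every $F_i$ is compactly generated, has compact point stabilisers and has finitely many orbits.*
2. *Let $\mathsf P$ be $\mathsf F_n$ or $\mathsf{FP}_n$, with $1\le n\le\infty$. Then $U$ is a locally compact group of type $\mathsf P$ if and only if every $F_i$ has compact point stabilisers, has finitely many orbits and is of type $\mathsf P$.*

An isolated node $i$ just splits off a direct factor $F_i$ of $U$. Hence Conjecture 4.10 of [BD] holds for every diagram.

Bonn and Giersbach constructed simple non-discrete tdlc groups separated by finiteness properties. Their compactly generated examples have infinitely many ends. Higher rank gives one-ended examples.

**Corollary B.** *For each $n\ge1$ there is a one-ended, simple, non-discrete tdlc group of type $\mathsf F_n$ but not $\mathsf F_{n+1}$. There is also one that is of type $\mathsf{FP}_2$ over $\mathbb Z$ but not compactly presented.*

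For $J\subseteq I$, put $J^\perp=\{i\notin J: m_{ij}=2\text{ for all }j\in J\}$. Call $J$ *spherical* if $m_{ij}=2$ for all distinct $i,j\in J$. For a $J$-residue $R$, let $\widehat R$ be the $(J\cup J^\perp)$-residue containing it. Write $U_R$ for the setwise stabiliser of $R$, and $N(R)$ for the subgroup of $U$ stabilising every $J$-residue in $\widehat R$.

**Theorem C.** *Suppose that every $F_i$ is primitive and non-regular, and let $H\le U$ be open. Then there are residues $R\subseteq R'$ of types $J$ and $J\cup K$, with $K\subseteq J^\perp$ spherical, such that*
$$N(R)\le H\le U_{R'}.$$
*If all $X_i$ are finite, then $H$ has finite index in $U_{R'}$.*

The hypothesis is sharp in the following sense.

**Corollary D.** *Suppose that the diagram is connected, $|I|\ge2$, and $|X_i|\ge3$ for all $i$. The following are equivalent:*

* (a) *every $F_i$ is primitive and non-regular;*
* (b) *every proper open subgroup of $U$ stabilises a proper residue.*

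*In this case the maximal open subgroups of $U$ are exactly the stabilisers of residues of corank one.*

Thus, under these conditions, the actions of [BD, Theorem 6.6] are the only non-trivial primitive actions of $U$ with open stabilisers.

**Corollary E.** *Let $U$ and $U'$ be universal groups of buildings $\Delta$ and $\Delta'$ with connected diagrams of rank at least two and primitive non-regular local groups. Every isomorphism of topological groups $U\to U'$ is conjugation by a bijection $\Delta\to\Delta'$ taking $i$-panels to $\pi(i)$-panels, for some isomorphism $\pi$ of diagrams. Moreover $F_i\cong F'_{\pi(i)}$ as permutation groups.*

## 2. Preliminaries

### The building

Give each $X_i$ an arbitrary group structure, unrelated to $F_i$. Let $G$ be the graph product of the $X_i$ in which $X_i$ and $X_j$ commute when $m_{ij}=2$. Put $G_J=\langle X_j:j\in J\rangle$, and let $\rho_J:G\to G_J$ be the retraction killing the other factors. We have $G_J\cap G_K=G_{J\cap K}$.

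We may take $\Delta=G$, the $J$-residues being the cosets $cG_J$ [Da]; see also [CD2, §3]. A gallery is minimal exactly when its type is a reduced word. The geometric realisation of the poset of residues of spherical type, called the *Davis realisation*, is a complete CAT(0) space [Da].

A *legal colouring* is a map $\mu=(\mu_i):\Delta\to\prod X_i$ such that each $\mu_i$ is bijective on $i$-panels and constant on all other panels. We use the natural homomorphism $\lambda:G\to\prod X_i$. The local action of an automorphism $g$ at an $i$-panel $P$ is
$$\sigma(g,P)=\lambda_i\circ g\circ(\lambda_i|_P)^{-1},$$
and it depends continuously on $g$. Other legal colourings give conjugate universal groups [BD, Proposition 2.15]. Left multiplication embeds $\ker\lambda$ in $U$, with trivial local actions.

We write $U_Y$ and $\mathrm{Fix}(Y)$ for the setwise and pointwise stabilisers of $Y$ in $U$. In particular $U_1$ is the stabiliser of the chamber $1$. We use the following standard facts.

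**(R) Recolouring** [DSS, Proposition 2.44]. If $\mu$ is a legal colouring and $\mu(c)=\lambda(d)$, there is a unique automorphism $g$ with $gc=d$ and $\lambda g=\mu$. Uniqueness also holds locally: if automorphisms $g,h$ agree at one chamber of a gallery-connected set $Y$, and $\lambda g=\lambda h$ on $Y$, then they agree on $Y$.

**(H) Helly property.** Residues are convex, and every chamber is joined to each chamber of a residue $R$ by a minimal gallery through its projection onto $R$. Hence finitely many pairwise intersecting residues have a common chamber. Indeed, by induction there is a chamber in all but one of them, and its projection onto the last lies in all of them.

### Walls

An *$i$-wall* is a residue of type $\{i\}\cup i^\perp$, labelled by $i$. Write $W_i(c)$ for the $i$-wall containing $c$. The *panels of* an $i$-wall $W$ are the $i$-panels contained in it. A gallery *crosses* $W$ when it takes a step in such a panel.

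For $x\in X_i$, the set $W[x]=\{c\in W:\lambda_i(c)=x\}$ is an $i^\perp$-residue. The building is partitioned into connected *wings* $S(W,x)$, $x\in X_i$, with $S(W,x)\cap W=W[x]$. The only panels meeting more than one wing are the panels of $W$ [Ca, §§2–3]. In particular, a connected set disjoint from $W$ lies in one wing. We say that $W$ *separates* two sets if they lie in different wings.

**(W1)** *A minimal gallery crosses no wall twice, so it crosses exactly the walls separating its ends.* Otherwise, by convexity, it would stay inside an $i$-wall between two $i$-steps, and its type would not be reduced.

**(W2)** *Two disjoint residues are separated by every wall crossed by a shortest gallery between them.* Each end of this gallery is the projection of the other end. So the gallery extends minimally to any chamber of either residue, and (W1) applies.

**(W3)** *If a wall $W$ lies in a wing $S$ of a wall $V$, then $S$ contains a wing of $W$.* Indeed, $\Delta\setminus S$ is connected and avoids $W$, so it lies in one wing of $W$.

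**(W4)** *If $m_{ij}=\infty$, $1\ne a\in X_i$ and $1\ne b\in X_j$, then every gallery from $1$ to $[a,b]=aba^{-1}b^{-1}$ contains a chamber of $i$-colour $a$.* By (W1), the wall $W_j(a)$ separates the two ends, and $\lambda_i$ is constantly $a$ on it.

### Wing fixators

For an $i$-wall $W$, put
$$E_W=\langle \mathrm{Fix}(S(W,x)):x\in X_i\rangle .$$
This group stabilises every panel of $W$. Its local action at such a panel is the permutation it induces on the wings. The next lemma is a form of the independence property of [Ca, DSS].

**Lemma 1.** *The group $\mathrm{Fix}(S(W,x))$ induces $(F_i)_x$ on each panel of $W$. Moreover $\mathrm{Fix}(W[x])\le E_W$.*

*Proof.* Let $g\in \mathrm{Fix}(W[x])$. Then $g$ stabilises $S=S(W,x)$. Let $g'$ be the identity on $S$ and agree with $g$ elsewhere. On every panel, $g'$ agrees with $g$ or with the identity, so $g'\in\mathrm{Fix}(S)$. Since $g'^{-1}g$ fixes the other wings pointwise, $g\in E_W$.

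Given $f\in(F_i)_x$, apply (R) to the colouring obtained by replacing $\lambda_i$ with $f\lambda_i$. This gives $g\in\mathrm{Fix}(W[x])$ with local action $f$ at all $i$-panels. Then $g'$ has local action $f$ at the panels of $W$. ∎

**Lemma 2.** *For $c\in\Delta$ and $A\subseteq I$, the group $\mathrm{Fix}(cG_A)$ is generated by the groups $\mathrm{Fix}(cG_{I\setminus\{k\}})$ with $k\notin A$.*

*Proof.* We use downward induction on $|A|$, the case $A=I$ being trivial. Let $g\in \mathrm{Fix}(cG_A)$, choose $k\notin A$, and put $B=A\cup\{k\}$. Define $\rho:\Delta\to cG_B$ by $\rho(cu)=c\rho_B(u)$. For $j\in B$, this map preserves $\lambda_j$ and takes $j$-panels bijectively to $j$-panels. It collapses all other panels. Therefore
$$\mu_j=\lambda_j g\rho\quad(j\in B),\qquad \mu_j=\lambda_j\quad(j\notin B)$$
is a legal colouring with $\mu(c)=\lambda(c)$.

Let $h$ be the automorphism with $hc=c$ and $\lambda h=\mu$. Its local actions are of the form $\sigma(g,\rho P)$ or trivial, so $h\in U$. On $cG_B$ we have $\mu=\lambda g$, so $h=g$ there. Since $\rho$ maps $cG_{I\setminus\{k\}}$ into $cG_A$, we have $\mu=\lambda$ on $cG_{I\setminus\{k\}}$. Thus $h\in\mathrm{Fix}(cG_{I\setminus\{k\}})$ and $h^{-1}g\in \mathrm{Fix}(cG_B)$, and the induction hypothesis applies. ∎

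## 3. Proof of Theorem A

In this section the diagram has no isolated node.

**Lemma 3.** *If $U$ is compactly generated, then every $F_i$ has finitely many orbits and compact point stabilisers.*

*Proof.* Fix $i$, choose $j$ with $m_{ij}=\infty$, and choose $1\neq b\in X_j$.

*Orbits* (compare [BD, Theorem 4.7]). Since $U_1$ is open, $U=\langle U_1,t_1,\dots,t_r\rangle$ for some $r\geq 1$. Choose galleries from $1$ to the chambers $t_k\cdot1$. Let $Z$ be the union of the $F_i$-orbits of the finitely many $i$-colours on these galleries.

The set $\lambda_i^{-1}(Z)$ is $U$-invariant. Its component containing $1$ is invariant under the generators, hence under $U$. So this component contains $[a,b]\in\ker\lambda$ for every $a\in X_i$. By (W4), $Z=X_i$.

*Stabilisers.* Suppose that $(F_i)_x$ is not compact. Then $X_i$ is infinite. Choose distinct $a_1,a_2,\dots\in X_i\setminus\{1,x\}$ and put
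$$V=W_i(1),\qquad c_n=a_n\,b\,(a_n^{-1}x)\,b,\qquad V_n=W_i(c_n).$$
Then $\lambda_i(c_n)=x$. The gallery from $1$ with successive letters $a_n,b,a_n^{-1}x,b,a_n$ is minimal. Its first step crosses $V$ and its last step crosses $V_n$. By (W1), the $i$-walls $V$ and $V_n$ are distinct, hence disjoint, and we have $V_n\subseteq S(V,a_n)$ and $1\in S(V_n,x)$. The set $V\cup(\Delta\setminus S(V,a_n))$ is connected, avoids $V_n$ and contains $1$. Hence it lies in $S(V_n,x)$.

Write $U=\bigcup_n C_n$ with each $C_n$ compact, and let $P_n$ be the $i$-panel of $c_n$. The set
$$\{\sigma(g,P_n):g\in C_n,\ gc_n=c_n\}$$
is compact, so it omits some $f_n\in(F_i)_x$. By Lemma 1, there is $g_n\in\mathrm{Fix}(S(V_n,x))$ with $\sigma(g_n,P_n)=f_n$.

Each $g_n$ fixes $V$ pointwise and is supported in $S(V,a_n)$. Let $g$ equal $g_n$ on $S(V,a_n)$ for every $n$, and the identity elsewhere. Every panel lies in one wing of $V$ or in $V$ itself, so $g\in U$. But $gc_n=c_n$ and $\sigma(g,P_n)=f_n$ for all $n$. Thus $g$ lies in no $C_n$, a contradiction. ∎

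Each property $\mathsf P$ implies compact generation. By Lemma 3 we may therefore assume, in both directions of both parts of Theorem A, that every $F_i$ has compact point stabilisers and finitely many orbits. Then each $F_i$ is locally compact, hence closed in $\mathrm{Sym}(X_i)$. So $U$ is tdlc with compact chamber stabilisers [BD, Proposition 3.11].

It remains to show that $U$ has $\mathsf P$ if and only if every $F_i$ does. Part 1 is the case $\mathsf P=\mathsf F_1$. We use four facts about tdlc groups.

* **(P1)** A group has $\mathsf P$ if and only if any given closed cocompact subgroup does.
* **(P2)** If $r:A\to B$ and $s:B\to A$ are continuous homomorphisms with $rs=\mathrm{id}$, and $A$ has $\mathsf P$, then so does $B$.
* **(P3)** Finite direct products of groups with $\mathsf P$ have $\mathsf P$.
* **(P4)** Suppose that a group acts on a contractible simplicial complex with finitely many orbits of simplices. If each simplex stabiliser is open, fixes its simplex pointwise and has $\mathsf P$, then the group has $\mathsf P$.

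For compact generation, (P1) is classical [CH, §2.C] and (P2) is immediate. For higher $n$ they follow from invariance under quasi-isometries and quasi-retracts [CC, §5]. Fact (P3) is a case of closure under extensions [CC, §3]. Fact (P4) is a case of Brown's criteria [CC, §4].

The key is to pass to the subgroup with *constant* local actions, whose elements already appear in the proof of [BD, Proposition 3.1]. Put $F=\prod_i F_i$ and
$$L=\{g\in U:\lambda g=f\lambda\text{ for some }f\in F\},\qquad \theta(g)=f.$$
The subgroup $L$ is closed, since it is defined by the equations $\sigma(g,P)=\sigma(g,P')$ for panels $P,P'$ of equal type. The map $\theta:L\to F$ is a continuous homomorphism. For $J\subseteq I$, regard $F_J=\prod_{j\in J}F_j$ as a direct factor of $F$.

**Lemma 4.** *The subgroup $L$ is cocompact in $U$. For spherical $J$ there is a continuous homomorphism $s_J:F_J\to L$ with $\theta s_J=\mathrm{id}$. Its image is closed and cocompact in the stabiliser of the residue $G_J$.*

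*Proof.* If $g\in U$, then $\lambda(g\cdot1)=f\lambda(1)$ for some $f\in F$. Applying (R) to $f\lambda$ gives an element of $L$ taking $1$ to $g\cdot1$. Thus $U=LU_1$, and $U_1$ is compact.

For spherical $J$, the colouring identifies the residue $G_J$ with $\prod_{j\in J}X_j$. By (R), for each $f\in F_J$ there is exactly one element $s_J(f)\in\theta^{-1}(f)$ stabilising this residue. Uniqueness makes $s_J$ a homomorphism. If $f$ fixes all colours on a gallery from $1$ to $d$, then $s_J(f)$ fixes $d$. So $s_J$ is continuous.

Its image is a retract of the Hausdorff group $L$, hence is closed and topologically isomorphic to $F_J$. As in the first paragraph, $U_{G_J}=s_J(F_J)U_1$. ∎

Suppose that $U$ has $\mathsf P$. Then $L$ has $\mathsf P$ by (P1). By Lemma 4 with $J=\{i\}$, the group $F_i$ is a retract of $L$. So $F_i$ has $\mathsf P$ by (P2).

Conversely, suppose that every $F_i$ has $\mathsf P$, and let $U$ act on the Davis realisation. By (R), chambers whose colours lie in the same $F$-orbit lie in the same $U$-orbit. So $U$ has finitely many orbits on chambers, and therefore on simplices.

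A simplex is a chain $R_0\subset\dots\subset R_p$ of residues of spherical type. Its stabiliser is the open subgroup $U_{R_0}$, which fixes it pointwise. The proof of Lemma 4 works with any base chamber in place of $1$, so $U_{R_0}$ contains a closed cocompact copy of some $F_J$. Hence $U_{R_0}$ has $\mathsf P$ by (P3) and (P1), and $U$ has $\mathsf P$ by (P4). ∎

## 4. Proof of Corollary B

By [BG, Theorems 1.1 and 1.2], there is a simple non-discrete tdlc group $M$ with the required finiteness properties. It is compactly generated, and it is not compact because a simple profinite group is finite.

Let $X$ be the coset space of a compact open subgroup of $M$. Then $X$ is infinite. By simplicity, $M$ acts faithfully on $X$ and is generated by point stabilisers. Its topology is the permutation topology.

Take the diagram to be a $5$-cycle, and let every $F_i$ be $M$ acting on $X$. Then $U$ is simple and non-discrete [BD, Theorem 5.7 and Proposition 3.14]. By Theorem A it has the same finiteness properties as $M$.

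Choose a connected, locally finite, $M$-invariant graph on $X$, and copy it onto each panel using $\lambda$. This makes $\Delta$ a connected locally finite graph on which $U$ acts transitively with compact open stabilisers. It is therefore a Cayley–Abels graph of $U$, and we show that it has one end.

Call an $\{i,j\}$-residue with $m_{ij}=2$ a *sheet*. A sheet is a Cartesian product of two infinite, connected, locally finite graphs, so it is one-ended. Let $A\subset\Delta$ be finite. Each sheet lies, up to finitely many vertices, in one component of $\Delta\setminus A$. Sheets sharing a panel select the same component, because panels are infinite.

The complement of a $5$-cycle is connected, and adjacent chambers lie in a common sheet. Hence all sheets select the same component $C$. Sheets avoiding $A$ lie entirely in $C$, and only finitely many sheets meet $A$. So $\Delta\setminus C$ is finite. ∎

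## 5. Proof of Theorem C

Since $F_i$ is primitive and non-regular, distinct points have distinct stabilisers [BD, Lemma 6.4]. These are maximal subgroups, so
$$\langle (F_i)_x,(F_i)_y\rangle=F_i\qquad(x\ne y).\tag{1}$$
By Lemma 1, $E_W$ is therefore transitive on each panel of $W$.

Let $H\le U$ be open. Call a wall $W$ *full* if $E_W\le H$. The set of full walls is $H$-invariant. We will show that the full walls are exactly the walls of the panels of one residue.

**Step 1. If $H$ contains the fixators of two distinct wings of $W$, then $W$ is full.**

By Lemma 1 and (1), these two fixators generate a group that is transitive on the wings of $W$. Conjugating by it shows that $H$ contains the fixator of every wing.

**Step 2. A wall separating two full walls is full.**

By (W3), each of the two wings concerned contains a wing of a full wall. So their fixators lie in $H$, and Step 1 applies.

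**Step 3. Construction of $R$.**

Fix a chamber $c$. Let $\mathcal W_0$ be the set of full walls containing a chamber that can be reached from $c$ without crossing a full wall.

Any two members of $\mathcal W_0$ are joined by a gallery crossing no full wall. If they were disjoint, (W2) and Step 2 would give a full wall separating them. So the members of $\mathcal W_0$ intersect pairwise. In particular they have distinct labels, and $\mathcal W_0$ is finite. By (H) there are a chamber $c_0$ and a possibly empty set $J\subseteq I$ with
$$\mathcal W_0=\{W_j(c_0):j\in J\}.$$
Put $R=c_0G_J$ and $E=\langle E_W:W\in\mathcal W_0\rangle\le H$.

For $j\in J$, every wing of $W_j(c_0)$ contains the $J^\perp$-residue of a chamber of $R$. That residue meets every $J$-residue in $\widehat R$. Hence $E\le N(R)$. Moreover, the orbit $Ec_0$ is closed under $j$-adjacency for each $j\in J$. So $E$ is transitive on $R$.

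**Step 4. The full walls are exactly the walls $W_j(d)$ with $j\in J$ and $d\in R$.**

These walls are the $E$-translates of members of $\mathcal W_0$, so they are full.

For the converse we imitate the usual folding argument for reflection groups. Let $W$ be full, and choose $e\in E$ and $d\in eW$ minimising $\mathrm{dist}(c,d)$. Suppose that a minimal gallery from $c$ to $d$ crosses a full wall. Let $V$ be the first one, crossed in a step from $p$ to $q$. Then $V\in\mathcal W_0$, and some $e'\in E_V\le E$ takes $q$ to $p$. This gives
$$\mathrm{dist}(c,e'd)\le \mathrm{dist}(c,p)+\mathrm{dist}(q,d)<\mathrm{dist}(c,d),$$
contradicting minimality. So $eW\in\mathcal W_0$.

**Step 5. $N(R)\le H$.**

Let $g\in N(R)$. After multiplying by an element of $E$, we may assume that $gc_0=c_0$. Each $J$-residue in $\widehat R$ meets $c_0G_{J^\perp}$ in exactly one chamber, so $g\in\mathrm{Fix}(c_0G_{J^\perp})$. By Lemma 2, $g$ is a product of elements of the groups $\mathrm{Fix}(c_0G_{I\setminus\{k\}})$ with $k\notin J^\perp$.

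For each such $k$ there is $j\in J$ with $k\notin j^\perp$; if $k\in J$, take $j=k$. By Lemma 1,
$$\mathrm{Fix}(c_0G_{I\setminus\{k\}})\le\mathrm{Fix}(c_0G_{j^\perp})\le E_{W_j(c_0)}\le H.$$

**Step 6. $H$ stabilises $\widehat R$.**

Let $h\in H$. The walls $W_j(hc_0)$, $j\in J$, are full, so each meets $R$ by Step 4. They all contain $hc_0$. By (H), some $p\in R$ lies in all of them. Then
$$p^{-1}(hc_0)\in\bigcap_{j\in J}G_{\{j\}\cup j^\perp}\subseteq G_{J\cup J^\perp}.$$
So $hc_0\in\widehat R$, and $h\widehat R=\widehat R$.

**Step 7. Construction of $R'$.**

The $J$-residues in $\widehat R$ are the chambers of a right-angled building $R^\perp$ of type $J^\perp$, on which $H$ acts. Since $H$ is open, it contains $\mathrm{Fix}(\Phi)$ for some finite set $\Phi$ containing $c_0$. Let $m$ be the number of walls separating some two chambers of $\Phi$. It is finite by (W1).

Let $h\in H$. With at most $2m$ exceptions, a wall separating $c_0$ from $hc_0$ separates $\Phi$ from $h\Phi$. Such a wall is full by Step 1, because $H$ contains both $\mathrm{Fix}(\Phi)$ and $\mathrm{Fix}(h\Phi)$. Its label is then in $J$ by Step 4. Hence a minimal gallery from $c_0$ to $hc_0$, which lies in $\widehat R$, has at most $2m$ steps with type in $J^\perp$.

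Thus $H$ has a bounded orbit in $R^\perp$. By the Bruhat–Tits fixed point theorem, it fixes a point of the Davis realisation of $R^\perp$. So it stabilises a residue of $R^\perp$ of some spherical type $K$. The union of the corresponding $J$-residues is an $H$-invariant residue $R'$ of $\Delta$ of type $J\cup K$.

Replace $R$ by a $J$-residue in $R'$. This does not change $N(R)$, and we obtain $N(R)\le H\le U_{R'}$.

**Step 8. Finite index.**

Suppose that all $X_i$ are finite. Then $R'$ contains finitely many $J$-residues, so $U_R$ has finite index in $U_{R'}$. By Step 3 and the product decomposition of $\widehat R$, the group $N(R)$ is transitive on each $J$-residue in $\widehat R$. Thus $U_R=N(R)U_d$ for any $d\in R$. The open subgroup $H\cap U_d$ has finite index in the compact group $U_d$. So $H\cap U_R$ has finite index in $U_R$, and $H$ has finite index in $U_{R'}$. ∎

## 6. Proofs of Corollaries D and E

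**Lemma 5.** *Suppose that every $F_i$ is primitive and non-regular. For each chamber $c$, the map $J\mapsto U_{cG_J}$ is an order isomorphism from the subsets of $I$ to the subgroups of $U$ containing $U_c$.*

*Proof.* Since $U$ is transitive on chambers, $U_{cG_J}\cdot c=cG_J$. So only surjectivity needs proof.

Let $H\ge U_c$, and let $J$ be the set of $j$ for which $W_j(c)$ is full. As in Step 3, $cG_J\subseteq Hc$. Given $h\in H$, every wall crossed by a minimal gallery from $c$ to $hc$ is full by Step 1. If $d\in cG_J$ and $W_j(d)$ is full, then $j\in J$, because $d\in Hc$. By induction, the gallery stays in $cG_J$. Hence $Hc=cG_J$, and $H=U_{cG_J}$. ∎

### Proof of Corollary D

Assume (a), and apply Theorem C to an open subgroup $H$. Suppose that $R'=\Delta$. Then $I=J\sqcup K$ with $K\subseteq J^\perp$ spherical. Since the diagram is connected and has an edge, $J=I$. So $H\ge N(\Delta)=U$. This proves (b).

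Every proper open subgroup therefore lies in the stabiliser of a residue of corank one. These stabilisers are maximal by Lemma 5, which proves the last assertion.

For the converse, choose $1\ne a_k\in X_k$ for each $k$, and put
$$D=\langle[a_k,a_l]:m_{kl}=\infty\rangle\le\ker\lambda\le U.$$
The group $D$ stabilises no proper residue. Otherwise it would be conjugate in $G$ into some $G_{I\setminus\{k\}}$. Choose $l$ with $m_{kl}=\infty$ and apply $\rho_{\{k,l\}}$. Then $[a_k,a_l]$ would be conjugate into $X_l$ in the free product $X_k*X_l$, which is false.

So, if (a) fails at $i$, it suffices to find a proper open subgroup containing $D$ for some choice of the $a_k$.

*Suppose that $F_i$ is regular.* For $g\in U$, the local actions at the $i$-panels of two adjacent chambers agree on at least one colour, so they are equal. Thus $\sigma(g,P)$ is independent of the $i$-panel $P$. It defines a continuous homomorphism from $U$ to the discrete group $F_i$, which is surjective by (R). The kernel is a proper open subgroup containing $D$.

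*Suppose that $F_i$ is not primitive.* Since $|X_i|\ge3$, it preserves an equivalence relation $\equiv$ that is neither equality nor universal. Choose the group structure on $X_i$, and elements $a_i\ne1$ and $z$, so that $a_i\equiv1\not\equiv z$.

Call two chambers equivalent if they are joined by a gallery each of whose $i$-steps joins chambers with equivalent $i$-colours. This relation is $U$-invariant. The stabiliser of the class of $1$ contains $U_1$, so it is open, and it contains $D$. By (W4) it does not contain $[z,a_j]$, where $m_{ij}=\infty$. So it is proper. ∎

### Proof of Corollary E

We first show that incidence of residues is visible in the group.

*Claim. Let $R\ne T$ be residues of corank one. Then $U_R\cap U_T$ is a proper subgroup of $U_R$. It is maximal in $U_R$ if and only if $R\cap T\neq\emptyset$.*

If $R$ and $T$ meet, this follows from Lemma 5. Suppose that they are disjoint, and let $R$ have type $I\setminus\{i\}$. A shortest gallery from $R$ to $T$ begins by crossing an $i$-wall $W$. By (W2), $R\subseteq S(W,x)$ and $T\subseteq S(W,y)$ for some $x\ne y$.

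Any other $i$-wall meeting $R$ is disjoint from $W$, so it lies in $S(W,x)$ and is not crossed by this gallery. Thus $W$ is the only $i$-wall that meets $R$ and separates $R$ from $T$. Consequently
$$U_R\cap U_T\le U_R\cap U_W\le U_R.$$
The first inclusion is strict, because $\mathrm{Fix}(S(W,x))$ moves the wing $S(W,y)$ by Lemma 1 and (1). The second is strict because $U_R$ is transitive on $R$, while $R\cap W$ has type $i^\perp\ne I\setminus\{i\}$. This proves the claim.

Now let $\varphi:U\to U'$ be an isomorphism of topological groups. By Corollary D and the claim, it induces a $\varphi$-equivariant bijection between the corank-one residues of $\Delta$ and those of $\Delta'$. This bijection and its inverse preserve non-empty intersection. The orbits of corank-one residues correspond to their types, so we also obtain a bijection $\pi$ between the index sets.

By (H), a chamber is the same thing as a family of pairwise intersecting corank-one residues, one of each type. Two chambers lie in the same $i$-panel exactly when their families agree outside type $I\setminus\{i\}$. We therefore obtain a $\varphi$-equivariant bijection $\alpha:\Delta\to\Delta'$ taking $i$-panels to $\pi(i)$-panels. Equivariance says that $\varphi(g)=\alpha g\alpha^{-1}$.

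We have $m_{ij}=2$ exactly when the $\{i,j\}$-residues are bounded, so $\pi$ is an isomorphism of diagrams. Finally, $F_i$ is the permutation group induced on an $i$-panel by its stabiliser. Hence $F_i\cong F'_{\pi(i)}$ as permutation groups. ∎
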